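# The three-space problem for weak\*-sequential dual balls is independent of ZFC

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Banach spaces are real, and dual balls carry the weak\* topology. A topological space is *sequential* if every sequentially closed subset is closed. It is *Fréchet* if every point in the closure of a set is the limit of a sequence from that set.

A Banach space $X$ has *weak\*-angelic dual* if $B_{X^*}$ is Fréchet. It has Efremov's property $\mathcal E$ if the Fréchet condition holds for convex subsets of $B_{X^*}$. It has the weaker property $\mathcal E'$ if sequentially closed convex subsets of $B_{X^*}$ are closed.

### Known results

Our starting point is the main theorem of Martínez-Cervantes.

> **Theorem [MC].** Let $Y\subset X$ be Banach spaces such that $B_{Y^*}$ and $B_{(X/Y)^*}$ are sequential, of sequential orders at most $\gamma_1$ and $\gamma_2$. *If $B_{X^*}$ is sequentially compact*, then it is sequential, of order at most $\gamma_1+\gamma_2$.

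The italicized hypothesis concerns $X$ itself, so this is not a three-space theorem. The best result I know that removes it needs the Proper Forcing Axiom. Under PFA, Martínez-Cervantes and Poveda [MP] proved that sequentiality of the dual ball, $\mathcal E'$ and Corson's property (C) are equivalent, and (C) is a three-space property by Pol [P]. They ask whether $\mathcal E'$ always implies that the dual ball is sequential [MP, Section 4]. Under CH, $\mathcal E$ does not imply weak\*-angelic dual [AMR], but that example has a sequential dual ball.

A space is *C-closed* if its countably compact subsets are closed. Compact C-closed spaces are sequential if $\mathfrak c<2^{\mathfrak t}$ (Ismail and Nyikos [IN]; see [D] for this formulation), and also in the standard Cohen model (Dow [D]).

Dow [D] also constructed, consistently, a non-sequential compactification of $\omega$ with Fréchet remainder. This does not decide the Banach space problem. By the CH examples of Haydon and Kunen discussed in [MC], a compact space $K$ can be Fréchet while $B_{C(K)^*}$ is not even countably tight.

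### New results

Write $\omega^*=\beta\omega\setminus\omega$, and consider the following condition on a Banach space $Z$:

$(*)$ Every continuous map $\omega^*\to B_{Z^*}$ is constant on some nonempty open set.

**Theorem A.** Let $Y\subset X$, and let $B_{Y^*}$ and $B_{(X/Y)^*}$ be sequential, of orders at most $\gamma_1$ and $\gamma_2$. Then $B_{X^*}$ is C-closed. It is sequential, of order at most $\gamma_1+\gamma_2$, in each of these cases:

1. $\mathfrak c<2^{\mathfrak t}$; this covers CH, Martin's Axiom, and $2^{\aleph_0}<2^{\aleph_1}$.
2. The universe is the standard Cohen model.
3. $X/Y$ satisfies $(*)$; in ZFC this covers weakly Lindelöf determined (WLD) and weak Asplund quotients.

Condition $(*)$ is the weakest possible hypothesis on the quotient. If $Z$ fails it, there is $X\supset c_0$ with $X/c_0=Z$ whose dual ball is not sequentially compact.

Theorem A is a short deduction from the results above. The main result is that the compactness hypothesis cannot be removed in ZFC, even when $Y=c_0$ and $\gamma_1=\gamma_2=1$.

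**Theorem B.** If ZFC is consistent, so is the existence of a compact space $L$ and a subspace $Y\subset X=C(L)$ isometric to $c_0$ such that:

1. $X/Y$ has weak\*-angelic dual;
2. $X$ has property $\mathcal E$;
3. $B_{X^*}$ is not sequentially compact, and hence is not sequential.

**Corollary.** The statement "having weak\*-sequential dual ball is a three-space property" is independent of ZFC. The question of Martínez-Cervantes and Poveda has a consistent negative answer, even with $\mathcal E$ in place of $\mathcal E'$.

The construction also strengthens Dow's example: the whole ball of measures on the remainder is Fréchet. Our space is a Fedorchuk-type resolution along a tree, in the tradition of Malykhin [Ma] and Koszmider [K]. The reflection of forcing conditions in Section 5 is inspired by Fleissner and Miller [FM]. The proof of Theorem B uses only standard facts about finite-support iterations and Radon measures.

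## 2. Proof of Theorem A

Countably compact subsets of Hausdorff sequential spaces are closed. Let $R:B_{X^*}\to B_{Y^*}$ be restriction. Each fibre of $R$ is a translate of a closed subset of $2B_{Y^\perp}$, so it is sequential.

Let $F\subset B_{X^*}$ be countably compact, let $x^*\in\overline F$, and let $H$ be the fibre containing $x^*$. For every closed neighbourhood $V$ of $x^*$, the set $R[F\cap V]$ is countably compact. It is therefore closed, and so contains $Rx^*$. Thus $x^*\in\overline{F\cap H}$. Since $F\cap H$ is countably compact, it is closed in $H$. Hence $x^*\in F$, and $B_{X^*}$ is C-closed.

By [MC], it remains to prove sequential compactness in each case. In cases 1 and 2, the ball is sequential by [IN] and [D], and compact sequential spaces are sequentially compact.

In case 3, take a sequence $(x_n^*)$ in $B_{X^*}$. After passing to a subsequence, $Rx_n^*\to Rx^*$ for some $x^*\in B_{X^*}$. Then
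$$u\mapsto\tfrac12\big(\lim_{n\to u}x_n^*-x^*\big)$$
maps $\omega^*$ continuously into $B_{Y^\perp}=B_{(X/Y)^*}$. By $(*)$, this map is constant on $A^*$ for some infinite $A\subset\omega$. So $(x_n^*)_{n\in A}$ converges.

Nonempty $G_\delta$ subsets of $\omega^*$ have nonempty interior. Hence $(*)$ holds whenever each nonempty closed $H\subset B_{Z^*}$ has a relative $G_\delta$ point (compare [HS]). This is so for WLD spaces, since $H$ is then Corson compact. It is so for weak Asplund spaces too: a point of Gâteaux differentiability of the support function of $H$ attains its maximum over $H$ at exactly one point.

Finally, let $\varphi:\omega^*\to B_{Z^*}$ witness the failure of $(*)$. Put
$$X=\{(f,z)\in C(\beta\omega)\oplus_\infty Z:\ f(u)=\varphi(u)(z)\text{ for all }u\in\omega^*\}.$$
By Tietze's theorem, $X/(c_0\times\{0\})=Z$. If the functionals $(f,z)\mapsto f(n)$ converged along an infinite set $A$, then $\varphi$ would be constant on $A^*$. ∎

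## 3. The compact space

Put $I=\omega_1\times\omega$, $I_\beta=\beta\times\omega$ and $\Omega=2^I$. For $x\in\Omega$, let $x(\beta)\in2^\omega$ be its $\beta$th row, and write $x|\beta$ for $x|I_\beta$. Elements of $2^{I_\beta}$, for $\beta<\omega_1$, are *nodes of length $\beta$*.

Suppose that for each $0<\beta<\omega_1$ we have a locally constant map
$$R_\beta:\{(u,v)\in2^{I_\beta}\times2^{I_\beta}:u\ne v\}\to2^\omega .$$
For $x,y\in\Omega$, define $\pi_x(y)\in\Omega$ by recursion on rows:
$$\pi_x(y)(\beta)=\begin{cases}y(\beta)&\text{if }\pi_x(y)|\beta=x|\beta,\\ R_\beta\big(x|\beta,\ \pi_x(y)|\beta\big)&\text{otherwise.}\end{cases}\tag{1}$$
Then $\pi_x(x)=x$ and $\pi_x(y)(0)=y(0)$. Moreover, $\pi_x(y)$ agrees with $y$ up to and including the first row in which $x$ and $y$ differ. Consequently,
$$\pi_x(y)|\beta=x|\beta\iff y|\beta=x|\beta.\tag{2}$$

The row $\pi_x(y)(\beta)$ depends on $x$ only through the node $t=x|\beta$. Denote it by $f_t(y)$. Let $\tau$ be the weakest topology on $\Omega$ making every $f_t$ continuous. For finite $T\subset I$, define the $\tau$-clopen set
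$$W(x,T)=\{y:\pi_x(y)|T=x|T\}.$$

**Lemma 1.** The space $(\Omega,\tau)$ is compact, Hausdorff and zero-dimensional. The sets $W(x,T)$ form a neighbourhood base at $x$.

*Proof.* The maps $f_t$ separate points by (2), so the space is Hausdorff and zero-dimensional.

Suppose that an ultrafilter $\mathcal U$ contains every $W(x,T)$. We show that $\lim_{\mathcal U}f_t=f_t(x)$, by induction on the length $\beta$ of $t$. If $t=x|\beta$, this follows from the assumption. Otherwise, $(f_{t|\gamma}(y))_{\gamma<\beta}$ converges along $\mathcal U$ to $(f_{t|\gamma}(x))_{\gamma<\beta}$. This limit differs from $t$ by (2), so continuity of $R_\beta$ gives the conclusion. Thus $\mathcal U$ converges to $x$, which proves the assertion about bases.

Given any ultrafilter $\mathcal U$, define $x$ recursively by $x(\beta)=\lim_{\mathcal U}f_{x|\beta}$. Then $\mathcal U$ contains every $W(x,T)$. This proves compactness. ∎

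**Lemma 2.** Let $\lambda$ be a finite positive Radon measure on $(\Omega,\tau)$ that vanishes on points. There is a countable algebra $\mathcal A$ of clopen sets such that $\lambda$ is the only positive Radon measure extending $\lambda|\mathcal A$.

*Proof.* For a node $t$ of length $\beta$, consider the closed set
$$[t]=\{y:y|\beta=t\}=\bigcap_{\gamma<\beta}\{y:f_{t|\gamma}(y)=t(\gamma)\}.$$
Fix $\varepsilon>0$. Let $H_\beta$ be the union of the finitely many sets $[t]$ with $t$ of length $\beta$ and $\lambda[t]\ge\varepsilon$. The sets $H_\beta$ are closed and decreasing. A point $x$ in all of them would satisfy $\lambda\{x\}=\inf_\beta\lambda[x|\beta]\ge\varepsilon$, by regularity. So some $H_\beta$ is empty, by compactness. It follows that $\mathcal N=\{t:\lambda[t]>0\}$ is countable.

Let $\mathcal A$ be generated by the sets $\{y:f_t(y)(k)=1\}$ for $t\in\mathcal N$ and $k\in\omega$. Suppose that a positive Radon measure $\nu$ agrees with $\lambda$ on $\mathcal A$, and hence on $\sigma(\mathcal A)$.

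Given $t\notin\mathcal N$, let $s$ be its shortest initial segment outside $\mathcal N$. Then $[s]\in\sigma(\mathcal A)$, so $[s]$ is null for both measures. Outside $[s]$, every $f_{t'}$ with $s\subset t'\subset t$ is computed by the second clause of (1). By induction on its length, each such map is $\sigma(\mathcal A)$-measurable outside $[s]$.

By compactness, each clopen set is a finite Boolean combination of sets $\{y:f_t(y)(k)=1\}$. It therefore agrees with a member of $\sigma(\mathcal A)$ outside a set null for both measures. So $\nu$ and $\lambda$ agree on clopen sets, and $\nu=\lambda$. ∎

Let $y_k\in\Omega$ be the characteristic function of $\{(0,k)\}$. Set
$$K=\{x\in\Omega:x(0)\text{ is the zero sequence}\},\qquad L=K\cup\{y_k:k\in\omega\}.$$
The map $y\mapsto y(0)$ is $\tau$-continuous. Hence $K$ and $L$ are compact, each $y_k$ is isolated in $L$, and all cluster points of $(y_k)$ lie in $K$.

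## 4. The forcing

Work over a model $V$ of GCH. Stronger conditions are smaller. Let $\Sigma\subset2^\omega$ be the countable set of eventually zero sequences.

A *cylinder* is a subset of $\Omega$ specified by a finite set $T\subset I$, called its support, and a subset of $2^T$. We identify cylinders with these finite codes, which belong to $V$.

### 4.1. Adding the maps $R_\beta$

For $0<\beta<\omega_1$, let $\mathbb S_\beta$ consist of the pairs $(T,\rho)$, where $T\subset I_\beta$ is finite and
$$\rho:\{(u,v)\in2^T\times2^T:u\ne v\}\to\Sigma.$$
Put $(T',\rho')\le(T,\rho)$ if $T'\supset T$ and $\rho'(u,v)=\rho(u|T,v|T)$ whenever $u|T\ne v|T$. We call the remaining pairs, those with $u\neq v$ and $u|T=v|T$, *free*. An extension may take arbitrary values in $\Sigma$ on free pairs.

Let $\mathbb P_1$ be the finite-support product of the countable posets $\mathbb S_\beta$. It is ccc. In any model containing its generic filter $G_1$, define
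$$R_\beta(u,v)=\rho(u|T,v|T),$$
where $(T,\rho)$ is any condition occurring at coordinate $\beta$ of $G_1$ with $u|T\ne v|T$. This is well defined and locally constant, so Section 3 applies in each such model.

**Absoluteness.** The set $\Omega_x:=\pi_x[\Omega]$ consists of the $w$ satisfying $w(\beta)=R_\beta(x|\beta,w|\beta)$ whenever $w|\beta\ne x|\beta$. Indeed, $\pi_x(w)=w$ for every such $w$. Thus $\Omega_x$ is the intersection of the cylinders
$$\{w:\ w|T=x|T\ \text{ or }\ w(\beta,k)=\rho(x|T,w|T)(k)\},$$
where $(T,\rho)$ occurs at coordinate $\beta$ of $G_1$ and $k\in\omega$. Likewise, $\pi_x[K]=\Omega_x\cap K$ is an intersection of cylinders.

By compactness of the product topology, an intersection of cylinders lies inside a given cylinder exactly when some finite subintersection does. Such inclusions are therefore absolute between the models considered below that contain $x$ and $G_1$.

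**Lemma 3.** In every such model, for every $x\in\Omega$, $\delta<\omega_1$ and finite $T\subset I$, there are $b\in\Sigma$ and a finite $U\subset I_\delta$ such that
$$\text{if }w\in\Omega_x,\ \ w|U=x|U\ \text{ and }\ w(\delta)=b,\ \text{ then }\ w|T=x|T.\tag{3}$$

*Proof.* Take a condition $g\in\mathbb P_1$, and write $g(\beta)=(T_\beta,\rho_\beta)$. Choose a finite $J\subset\omega_1$ containing $\delta$, and an integer $m\ge1$, such that $J\times m$ contains $T$ and every $T_\beta$. Let $\beta_1<\dots<\beta_l$ be the members of $J$ above $\delta$.

For $1\le j\le l$, extend $g(\beta_j)$ by adding $\{\delta\}\times\{0,\dots,(l+1)m\}$ to $T_{\beta_j}$. To a free pair $(u,v)$ assign the sequence whose $n$th term is $v(\delta,jm+1+n)$ for $n<m$, and zero for $n\ge m$. Conditions obtained in this way are dense, so fix one in $G_1$, together with its $J$ and $m$.

Let $U=(J\cap\delta)\times m$. Define $b$ by
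$$b(n)=x(\delta,n),\qquad b(m)=1-x(\delta,m),\qquad b(jm+1+n)=x(\beta_j,n)$$
for $n<m$ and $1\le j\le l$, with all other terms zero.

Let $w$ satisfy the hypotheses of (3). It agrees with $x$ on $(J\cap(\delta+1))\times m$. Suppose inductively that it agrees with $x$ on $(J\cap\beta_j)\times m$, which contains $T_{\beta_j}$. Since $w(\delta,m)\ne x(\delta,m)$, the restrictions of $x$ and $w$ form a free pair at $\beta_j$. Hence
$$w(\beta_j,n)=b(jm+1+n)=x(\beta_j,n)\qquad(n<m).$$
So $w$ agrees with $x$ on $J\times m\supset T$. ∎

Statement (3) is absolute, by the preceding discussion.

### 4.2. The iteration

We define a finite-support iteration $(\mathbb P_\eta)_{1\le\eta\le\omega_2}$ beginning with $\mathbb P_1$. At each stage $1\le\alpha<\omega_2$ we also choose a $\mathbb P_\alpha$-name for a point $z_\alpha\in K$, forced to differ from all earlier $z_{\alpha'}$. The ordinals $\alpha$ are called *labels*.

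A *pattern* is a finite object $c=(N,(D_\alpha)_{\alpha\in a})$, where $N\ge1$ is an integer, $a$ is a finite set of labels, and each $D_\alpha$ is a cylinder. It is *proper* if $z_\alpha\notin D_\alpha$ for all $\alpha\in a$. For $\alpha\in a$ and $i\in I$, put
$$\operatorname{Bad}(c,\alpha,i)=\{y\in L:\ \pi_{z_\alpha}(y)\in D_\alpha,\ \ \pi_{z_\alpha}(y)(i)\ne z_\alpha(i)\}.$$

A *requirement* is a triple $(\alpha,i,n)$, where $\alpha$ is a label, $i\in I$ and $n\ge1$. The pattern $c$ *satisfies* it if either $\alpha\notin a$, or
$$\operatorname{Bad}(c,\alpha,i)\cap K=\emptyset\quad\text{and}\quad1+|\operatorname{Bad}(c,\alpha,i)|\le N/n.\tag{4}$$
This is absolute. The first clause is covered by Section 4.1. Given that clause, the second depends only on the absolutely defined points $\pi_{z_\alpha}(y_k)$.

A family of proper patterns is *large* if every finite set of requirements is satisfied by a single member of the family. A *task* is an array $(c_{m,j})_{m,j\in\omega}$ such that $\{c_{m,j}:j\in\omega\}$ is large for each $m$. Patterns with $a=\emptyset$ give a trivial task.

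At stage $\eta\ge1$, choose a $\mathbb P_\eta$-name for a task $(c^\eta_{m,j})$ whose labels are below $\eta$. The iterand $\mathbb Q_\eta$ consists of all pairs $(s,F)$, where $s\in\omega^{<\omega}$ and $F$ is a finite set of requirements with labels below $\eta$. Put $(s',F')\le(s,F)$ if $s'\supset s$, $F'\supset F$, and
$$c^\eta_{m,s'(m)}\text{ satisfies }F\quad\text{whenever }|s|\le m<|s'|.$$
Conditions with the same stem $s$ are compatible, so $\mathbb P=\mathbb P_{\omega_2}$ is ccc.

The underlying set of $\mathbb Q_\eta$ lies in $V$. We may therefore take conditions of $\mathbb P$ to be finitely supported functions $p$, with $p(0)\in\mathbb P_1$ and with each $p(\eta)=(s^p_\eta,F^p_\eta)$ an actual pair. Every such function is a condition, and only the order involves names. Outside the support, $p(\eta)=(\emptyset,\emptyset)$.

We have $|\mathbb P_\eta|=\aleph_1$ for $\eta<\omega_2$. In all the extensions, $|K|=2^{\aleph_1}=\aleph_2$, so an unused point $z_\eta$ is always available. By the ccc, each point of $K$ and each task in the final extension $V[G]$ belongs to an intermediate extension. The usual bookkeeping therefore arranges that, in $V[G]$:

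* every point of $K$ is some $z_\alpha$;
* every task is used at some stage.

In $\mathbb Q_\eta$, any requirement with label below $\eta$ can be added to a condition, and largeness allows every stem to be lengthened. Requirements with other labels are automatically satisfied by the patterns of the task. Thus, in $V[G]$:

**(S)** For every task $(c_{m,j})$ there is $h\in\omega^\omega$ such that each requirement is satisfied by $c_{m,h(m)}$ for all but finitely many $m$.

## 5. The amalgamation lemma

The next lemma shows that one map $R_\delta$ can meet all the requirements in a condition while sending one chosen point $y_k$ to an arbitrary value. The tolerance in (4) absorbs that exceptional point.

**Lemma 4.** In $V$, let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$, containing the iteration and its sequences of names. Put $\delta=M\cap\omega_1$. Let $p\in\mathbb P$, and let $F$ be a finite set of requirements.

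There are $p'\in\mathbb P\cap M$, a finite $U\subset I_\delta$, and a finite set of requirements $F'\in M$ with the following property. Given $q\in M$ with $q\le p'$, a pattern $c\in M$, $k\in\omega$ and $b\in\Sigma$, some $r\le p,q$ forces:

1. if $c$ is proper and satisfies $F'$, then $c$ satisfies $F$;
2. for every $x\in K$, if $\pi_x(y_k)|U=x|U$, then $\pi_x(y_k)(\delta)=b$.

*Proof.* **Step 1: strengthening $p$.** Let $T_\alpha(p)$ be the set of $i\in I$ such that some $(\alpha,i,n)$ belongs to $F\cup\bigcup_\eta F^p_\eta$. Only finitely many of these sets are nonempty.

Call $\alpha$ *settled* if there are $b_\alpha\in\Sigma$ and a finite $U_\alpha\subset I_\delta$ such that $p|\alpha$ forces (3) with
$$(x,T,U,b)=(z_\alpha,T_\alpha(p),U_\alpha,b_\alpha).$$
Labels with $T_\alpha(p)=\emptyset$ are trivially settled.

If $\alpha$ is the largest unsettled label, Lemma 3 lets us settle it by strengthening $p|\alpha$. This introduces only requirements with labels below $\alpha$. So the largest unsettled label decreases, and after finitely many steps all labels are settled. We replace $p$ by the resulting condition.

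**Step 2: reflecting $p$ into $M$.** Write $p(0)(\delta)=(T,\rho)$, and let
$$\Lambda=\{\alpha\in M:T_\alpha(p)\ne\emptyset\}.$$
Choose a finite $U\subset I_\delta$ with $|U|\ge2$ that contains $T$ and every $U_\alpha$ for $\alpha\in\Lambda$. Let $n_0\ge1$ bound the last entries of all requirements in $F\cup\bigcup_\eta F^p_\eta$. Put
$$F'=\Lambda\times U\times\{n_0|U|\},$$
and let $F'_\eta$ be the part of $F'$ with labels below $\eta$.

Let $p'(0)$ be the restriction of $p(0)$ to coordinates below $\delta$. For nonzero $\eta\in M\cap\operatorname{supp}p$, put $p'(\eta)=(s^p_\eta,F'_\eta)$. Let all other coordinates of $p'$ be trivial. Both $p'$ and $F'$ are built from finitely many elements of $M$, so they belong to $M$.

**Step 3: defining $r$.** Let $q,c,k,b$ be given. By strengthening $q$ inside $M$, we may assume the following.

* There are a finite $S\subset I_\delta$ and pairwise distinct $u_\alpha\in2^S$, for $\alpha\in\Lambda$, such that $q$ forces $z_\alpha|S=u_\alpha$. Since $z_\alpha$ has a $\mathbb P_\alpha$-name, $q|\alpha$ already forces this.
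* For every $\eta\ge1$ and $m<|s^q_\eta|$, the condition $q|\eta$ decides the pattern $c^\eta_{m,s^q_\eta(m)}$.

The first is possible because the $z_\alpha$ are forced to be distinct. For the second, repeatedly strengthen $q$ below the largest coordinate where it fails. This terminates as in Step 1.

Call these finitely many decided patterns, together with $c$, the *listed* patterns. They belong to $M$. Hence their labels belong to $M$, and the supports of their cylinders lie in $I_\delta$. Choose a finite $T'\subset I_\delta$ containing these supports and $U\cup S\cup\{(0,k)\}$.

Extend $(T,\rho)$ to $(T',\rho')$ by giving free pairs the values
$$\rho'(u,v)=\begin{cases}b&\text{if }v(0,k)=1,\\ b_\alpha&\text{if }v(0,k)=0\text{ and }u|S=u_\alpha,\ \alpha\in\Lambda,\\ 0&\text{otherwise.}\end{cases}\tag{5}$$
Let $r(0)$ equal $q(0)$ below $\delta$, $(T',\rho')$ at $\delta$, and $p(0)$ above $\delta$. For $\eta\ge1$, put
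$$r(\eta)=\begin{cases}(s^q_\eta,\ F^q_\eta\cup F^p_\eta)&\text{if }\eta\in M,\\ p(\eta)&\text{if }\eta\notin M.\end{cases}$$
The supports of $q$ and $q(0)$ lie in $M$, so $r\le q$. Also $r(0)\le p(0)$.

**Step 4: a claim.** *Suppose that $1\le\eta\le\omega_2$ and $r|\eta\le p|\eta$. Let $d$ be a listed pattern with labels below $\eta$. Then $r|\eta$ forces: if $d$ is proper and satisfies $F'_\eta$, then it satisfies every $(\alpha,i,n)$ with $i\in T_\alpha(p)$ and $n\le n_0$.*

Work in an extension by $\mathbb P_\eta$ below $r|\eta$, and write $d=(N,(D_\alpha)_{\alpha\in a})$. We may assume $\alpha\in a$. Then $\alpha\in\Lambda$ and $\alpha<\eta$. We first show that
$$\operatorname{Bad}(d,\alpha,i)\subset\{y_k\}\cup\bigcup_{i'\in U}\operatorname{Bad}(d,\alpha,i').\tag{6}$$

Suppose that $y$ belongs to the left side but not the right, and put $w=\pi_{z_\alpha}(y)$. Then $w\in D_\alpha$ and $w|U=z_\alpha|U$. Since $z_\alpha\notin D_\alpha$, we have $w|T'\ne z_\alpha|T'$. As $T\subset U$, the pair $(z_\alpha|T',w|T')$ is free.

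Furthermore, $w(0,k)=y(0,k)=0$, because $y\in L\setminus\{y_k\}$. By (5), $w(\delta)=b_\alpha$. Since $\alpha$ is settled and (3) is absolute, $w(i)=z_\alpha(i)$. This contradiction proves (6).

By (6), the set $\operatorname{Bad}(d,\alpha,i)$ misses $K$. Using $|U|\ge2$, we also obtain
$$1+|\operatorname{Bad}(d,\alpha,i)|\le\sum_{i'\in U}\big(1+|\operatorname{Bad}(d,\alpha,i')|\big)\le|U|\,\frac{N}{n_0|U|}\le\frac Nn.$$
This proves the claim.

**Step 5: conclusion.** We prove $r|\eta\le p|\eta$ by induction on $\eta$. Limit steps are immediate. Only a nonzero coordinate $\eta\in M\cap\operatorname{supp}p$ needs attention.

At such a coordinate, $q|\eta$ forces $q(\eta)\le(s^p_\eta,F'_\eta)$. So $s^q_\eta\supset s^p_\eta$, and the patterns indexed by the new entries are forced to be proper and to satisfy $F'_\eta$. They are listed patterns. By the claim, $r|\eta$ forces that they satisfy $F^p_\eta$. Thus it forces $r(\eta)\le p(\eta)$.

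Hence $r\le p$. Assertion 1 is now the claim with $\eta=\omega_2$ and $d=c$.

For assertion 2, let $w=\pi_x(y_k)$ agree with $x$ on $U$. Since $w(0,k)=1$ and $x(0,k)=0$, the pair $(x|T',w|T')$ is free. By (5), $w(\delta)=b$. ∎

**Lemma 5.** In $V[G]$, no subsequence of $(y_k)$ converges in $L$.

*Proof.* A limit would lie in $K$. So suppose that $p_0$ forces that $\dot A$ is infinite and that $(y_k)_{k\in\dot A}$ converges to $z_\alpha$. Take $M$ as in Lemma 4, containing $p_0$, $\dot A$ and $\alpha$. There are $p\le p_0$, $k_0\in\omega$ and $j\in\{0,1\}$ such that
$$p\Vdash\ \pi_{z_\alpha}(y_k)(\delta,0)=j\ \text{ for all }k\in\dot A\text{ with }k\ge k_0.$$

Apply Lemma 4 with $F=\emptyset$ to obtain $p'$ and $U$. The lemma shows that $p'$ is compatible with $p$, and hence with $p_0$. Since $p_0$ forces convergence, elementarity gives $q\in M$ below $p'$ and $p_0$, and $k\ge k_0$, with
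$$q\Vdash\ k\in\dot A\ \text{ and }\ \pi_{z_\alpha}(y_k)|U=z_\alpha|U.$$
Choose $b\in\Sigma$ with $b(0)=1-j$. Lemma 4(2) gives $r\le p,q$ forcing $\pi_{z_\alpha}(y_k)(\delta,0)=1-j$, a contradiction. ∎

**Lemma 6.** In $V[G]$, let $(\mathcal C_m)$ be a sequence of large families, of any cardinalities. There are $c_m\in\mathcal C_m$ such that each requirement is satisfied by $c_m$ for all but finitely many $m$.

*Proof.* By (S), it suffices to show that each large family has a countable large subfamily. Let $\dot{\mathcal C}$ be a name forced to be large, and take $M$ as in Lemma 4 containing it.

Given $p$ and a finite set $F$ of requirements, obtain $p'$ and $F'$ from Lemma 4. By elementarity, there are $q\le p'$ and a pattern $c$, both in $M$, such that $q$ forces that $c\in\dot{\mathcal C}$ and that $c$ satisfies $F'$. Some $r\le p,q$ then forces that $c$ satisfies $F$.

Since $p$ and $F$ were arbitrary, the countable family $\dot{\mathcal C}\cap M$ is forced to be large. ∎

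## 6. Measures, and the proof of Theorem B

Work in $V[G]$. Let $\Delta$ be the weak\*-compact convex set of pairs $\nu=(\nu^0,\nu^1)$ of positive Radon measures on $L$ such that $\bar\nu:=\nu^0+\nu^1$ has mass at most one. We also regard these as measures on $(\Omega,\tau)$.

**Proposition 7.** Let $\mathcal D\subset\Delta$ and $\mu\in\Delta$. Suppose that, for every $\varepsilon>0$, the point $\mu$ is in the closure of
$$\mathcal D_\varepsilon=\{\nu\in\mathcal D:\ \bar\nu\{y_k\}\le\bar\mu\{y_k\}+\varepsilon\text{ for all }k\}.$$
Then some sequence in $\mathcal D$ converges to $\mu$.

*Proof.* Choose distinct points $x_j=z_{\alpha_j}$ of $K$, for $j\ge1$, that include all atoms of $\bar\mu$ in $K$. Let $(A_j)_{j\ge1}$ enumerate a countable family of clopen subsets of $\Omega$ containing:

* the algebras given by Lemma 2 for the nonatomic parts of $\mu^0$ and $\mu^1$;
* the sets $\{y:y(0,k)=1\}$, whose traces on $L$ are the singletons $\{y_k\}$.

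For $m\ge1$, let $\mathcal C_m$ consist of the proper patterns $(N,(D_{\alpha_j})_{j\le m})$ that have a *witness* $\nu\in\mathcal D$ in the following sense. Put $C_j=L\cap\pi_{x_j}^{-1}[D_{\alpha_j}]$. For all $j\le m$ and $e\in\{0,1\}$, we require
$$|\nu^e(A_j)-\mu^e(A_j)|<1/m,\tag{7}$$
$$\nu^e(\{x_j\}\cup C_j)>\mu^e\{x_j\}-1/m,\tag{8}$$
$$\bar\nu\{y_k\}\le1/N\quad\text{whenever }y_k\in C_j.\tag{9}$$

*Each $\mathcal C_m$ is large.* Let $F$ be a finite set of requirements, and let $N\ge1$ bound their last entries. Choose a finite $T\subset I$ containing their middle entries, and containing $(0,k)$ whenever $\bar\mu\{y_k\}>1/(2N)$.

The sets $W(x_j,T)$ are clopen. Hence some $\nu\in\mathcal D_{1/(2N)}$ satisfies (7) and
$$\nu^e(W(x_j,T))>\mu^e\{x_j\}-1/m\qquad(j\le m,\ e=0,1).$$
By regularity and Lemma 1, for a sufficiently large finite $T'\supset T$, the cylinders
$$D_{\alpha_j}=\{w:\ w|T=x_j|T,\ \ w|T'\ne x_j|T'\}$$
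satisfy (8). If $y_k\in C_j$, then $(0,k)\notin T$, so (9) holds. The resulting pattern is proper, and its bad sets are empty for $i\in T$. It therefore satisfies $F$.

*Convergence.* Choose $c_m\in\mathcal C_m$ by Lemma 6, with witnesses $\nu_m$. Fix $j$, a finite $T\subset I$, and $n\ge1$. For all large $m$, the pattern $c_m$ satisfies $(\alpha_j,i,n)$ for every $i\in T$.

For the $N$ and $C_j$ belonging to such a pattern, the set
$$C_j\setminus W(x_j,T)=\bigcup_{i\in T}\operatorname{Bad}(c_m,\alpha_j,i)$$
consists of at most $|T|N/n$ of the points $y_k$. By (8) and (9),
$$\nu_m^e(W(x_j,T))\ge\mu^e\{x_j\}-\frac1m-\frac{|T|}n.$$

Let $\nu$ be any cluster point of $(\nu_m)$. Since $n$ was arbitrary, $\nu^e(W(x_j,T))\ge\mu^e\{x_j\}$. Since $T$ was arbitrary, $\nu^e\{x_j\}\ge\mu^e\{x_j\}$. By (7), $\nu^e$ and $\mu^e$ agree on every $A_j$, and in particular on every $\{y_k\}$.

Subtracting the atomic part of $\mu^e$ from $\nu^e$ therefore leaves a positive measure. This measure agrees with the nonatomic part of $\mu^e$ on every $A_j$, so the two are equal by Lemma 2. Hence $\nu=\mu$. As $\Delta$ is compact, $\nu_m\to\mu$. ∎

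**Proof of Theorem B.** Let $X=C(L)$ and $Y=\{f\in C(L):f|K=0\}$. Then $Y$ is isometric to $c_0$, and $X/Y=C(K)$.

The map $\Phi(\nu)=\nu^0-\nu^1$ is a continuous affine surjection of $\Delta$ onto $B_{C(L)^*}$. It maps the compact set $\Delta_K$ of pairs carried by $K$ onto $B_{C(K)^*}$.

(1) Let $C\subset B_{C(K)^*}$ and $\xi\in\overline C$. Put $\mathcal D=\Delta_K\cap\Phi^{-1}[C]$. By compactness, $\xi=\Phi(\mu)$ for some $\mu\in\overline{\mathcal D}$. Here $\mathcal D_\varepsilon=\mathcal D$ for every $\varepsilon>0$. Applying Proposition 7 and then $\Phi$ gives a sequence in $C$ converging to $\xi$. So $X/Y$ has weak\*-angelic dual.

(2) Let $C\subset B_{C(L)^*}$ be convex and $\xi\in\overline C$. The set $\mathcal D=\Phi^{-1}[C]$ is convex, and again $\xi=\Phi(\mu)$ for some $\mu\in\overline{\mathcal D}$.

Fix $\varepsilon>0$, a convex neighbourhood $O$ of $\mu$, and an integer $l>2/\varepsilon$. Each map $\nu\mapsto\bar\nu\{y_k\}$ is continuous. So we can successively choose $\nu_1,\dots,\nu_l\in\mathcal D\cap O$ such that the finite sets
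$$\{k:\ \bar\nu_h\{y_k\}>\bar\mu\{y_k\}+\varepsilon/2\}\qquad(h=1,\dots,l)$$
are pairwise disjoint. Their average $\nu$ belongs to $\mathcal D\cap O$ and satisfies
$$\bar\nu\{y_k\}\le\bar\mu\{y_k\}+\varepsilon/2+1/l\qquad\text{for all }k.$$
Thus $\mu\in\overline{\mathcal D_\varepsilon}$. Proposition 7 now gives a sequence in $C$ converging to $\xi$. So $X$ has property $\mathcal E$.

(3) The Dirac measures form a closed copy of $L$ in $B_{X^*}$. By Lemma 5, the Dirac measures at the points $y_k$ have no weak\*-convergent subsequence. ∎

The Corollary follows from Theorem A under CH together with Theorem B. For the comparison with Dow's example, note that the closure of $\{y_k:k\in\omega\}$ is a compactification of $\omega$ in which no subsequence of $\omega$ converges. Its remainder is closed in $K$, so the ball of measures on that remainder is Fréchet.
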